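\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\etal}{\textit{et al}.}
\newcommand{\mst}{\mathrm{MST}}

\begin{document}
\title{Oriented spanners with the fewest arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented spanner is a network of one-way links in which every pair of points has a short round trip. A basic question is: how many arcs are needed to guarantee oriented dilation~$t$ on $n$ points in a metric space? The best known construction has dilation $3k-\frac32$ with $O(n^{1+1/k})$ arcs, a factor of $\frac32$ worse than for undirected spanners. We reduce the dilation to $2k-1$, and we show that for every $t \geq \frac 32$ the answer is within an absolute constant factor of the maximum size of a graph of girth greater than $t+1$. We also find the exact number of arcs at which bounded dilation becomes possible. With $2n-3$ arcs we obtain dilation $O(\log n)$ in general and $O(1)$ in Euclidean space of fixed dimension, whereas $2n-4$ arcs give no guarantee, even on a line.
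\end{abstract}

\section{Introduction}

Let $(P,d)$ be a metric space with $n \geq 3$ points. An \emph{oriented graph} $H$ on $P$ is a directed graph with at most one arc between any two points, where an arc between $u$ and $v$ has length $d(u,v)$. Let $\rho(u,v)$ be the length of a shortest closed walk in $H$ through $u$ and $v$, or $\infty$ if there is none. Let $\Delta(u,v)$ be the smallest perimeter of a triangle $uvx$ with $x \in P \setminus \{u,v\}$. The graph $H$ is an \emph{oriented $t$-spanner} if $\rho(u,v) \leq t \cdot \Delta(u,v)$ for all distinct $u,v \in P$, and the least such $t$ is its \emph{oriented dilation}.

For undirected spanners, the relationship between size and dilation is well understood. Write $\gamma(n,g)$ for the maximum number of edges in a simple $n$-vertex graph that has no cycle of length at most~$g$. The greedy algorithm of Alth\"ofer~\etal~\cite{ADDJS} gives a $t$-spanner with at most $\gamma(n,\lfloor t\rfloor+1)$ edges. For integers $k \geq 1$ and $g \geq 3$ it is known~\cite[Section~15.3]{Mat} that
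\begin{equation}
\label{eq:girth}
\gamma(n,2k) \leq n^{1+1/k}+n \qquad\text{and}\qquad \gamma(n,g) = \Omega(n^{1+1/(g-1)}),
\end{equation}
with an absolute implied constant. Erd\H{o}s's girth conjecture states that $\gamma(n,2k) = \Omega(n^{1+1/k})$, and it has been proved for $k \in \{1,2,3,5\}$. At the sparse end, $n-1$ edges already give a bounded dilation, and Aronov~\etal~\cite{Aronov} determined how the dilation of Euclidean point sets improves with each further edge. The book of Narasimhan and Smid~\cite{NS} covers the geometric theory.

Oriented spanners were introduced by Buchin~\etal~\cite{BGK} to model networks whose links cannot be used in both directions, such as one-way streets. They proved that minimising the oriented dilation under a budget of arcs is \textsc{NP}-hard. We study the worst-case version of this trade-off.

\begin{problem}
\label{problem:1}
Given $n$ and $t$, determine the smallest number $\mu(n,t)$ such that every $n$-point metric space has an oriented $t$-spanner with at most $\mu(n,t)$ arcs.
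\end{problem}

Two special cases have received most of the attention. The first is when the number of arcs is unrestricted. Buchin~\etal~\cite{BGK} obtained dilation~$2$ by orienting triangles in order of perimeter, and Bhore~\etal~\cite{Bhore} improved this to $\frac53$. Filtser and Spector~\cite{FS} and, concurrently, the full version of~\cite{Bhore} obtained dilation~$\frac32$. This matches a lower bound of Buchin, Kalb, Rehs and Schulz~\cite{BKRS}, so the range of interest in Problem~\ref{problem:1} is $t \geq \frac 32$.

The second is when the dimension is bounded. In Euclidean space, Buchin~\etal~\cite{BKM} achieved dilation $2+\varepsilon$ with $O(n)$ arcs. In spaces of doubling dimension $\delta$, dilation $\frac32+\varepsilon$ is now possible with $\varepsilon^{-O(\delta)} n$ arcs~\cite{Bhore,FS}. These bounds leave open how many arcs per point are really needed for a constant dilation.

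For general metric spaces, the best known result is an oriented $(3k-\frac32)$-spanner with $O(n^{1+1/k})$ arcs, due to Filtser and Spector~\cite{FS}. They compute an undirected $(2k-1)$-spanner with respect to the weights $\Delta$, and replace each of its edges by a cycle of their tournament. The two dilations multiply.

In this paper we resolve Problem~\ref{problem:1} up to an absolute constant factor, in terms of the same extremal function as in the undirected case. For all $n \geq 4$ and $t \geq \frac32$ we prove that
\[
\tfrac1{10} \cdot \gamma(n,\lfloor t\rfloor+1) \;\leq\; \mu(n,t) \;\leq\; 3 \cdot \gamma(n,\lfloor t\rfloor+1).
\]
In particular, for every $k \geq 2$ there is an oriented $(2k-1)$-spanner with $O(n^{1+1/k})$ arcs. If the dilation is relaxed to $(2k-1)(1+\varepsilon)$, then our spanner is also light: its total length is $O(n^{1/k}/\varepsilon)$ times that of a minimum spanning tree.

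For large $t$ we resolve Problem~\ref{problem:1} exactly. We show that $\mu(n,t) \geq 2n-3$ for every $t$, with equality once $t$ exceeds a constant multiple of $\log n$. In Euclidean space of fixed dimension, and more generally in doubling spaces, $2n-3$ arcs give a constant dilation.

Our first algorithm is greedy, and we analyse it in Section~\ref{sec:greedy}. In Section~\ref{sec:sparse} we give the construction with $2n-3$ arcs. Section~\ref{sec:threshold} shows that this number cannot be lowered. Finally, in Section~\ref{sec:girth}, we prove the lower bound in terms of $\gamma$ and deduce the optimal dilation, up to a constant factor, for every budget of arcs.

\section{The Greedy Orientation}
\label{sec:greedy}

We begin with some notation. For a pair $e = uv$ we abbreviate $\rho(u,v)$ and $\Delta(u,v)$ to $\rho(e)$ and $\Delta(e)$. While a graph is under construction, $\rho$ refers to the arcs added so far. We use the following facts throughout.

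\begin{observation}
\label{obs:basic}
The function $\rho$ satisfies the triangle inequality and does not increase when arcs are added. Both $\rho(u,v)$ and $\Delta(u,v)$ are at least $2 \cdot d(u,v)$.
\end{observation}

Our algorithm combines the triangle orientation of Buchin~\etal~\cite{BGK} with the acceptance test of the greedy spanner~\cite{ADDJS}. Sort the pairs of points by non-decreasing $\Delta$, breaking ties arbitrarily. Let $T$ be the spanning tree that Kruskal's algorithm selects from this order. Then $T$ is a minimum spanning tree for the weights $\Delta$, and in any cycle of pairs, the pair that comes last is not in~$T$. The special treatment of $T$ below is needed only for the weight bound.

\begin{definition}
\label{defn:greedy}
Let $t \geq 2$. Start with no arcs and process the pairs in order. A pair $e \in T$ is \emph{accepted} if $\rho(e) > 2 \cdot \Delta(e)$, and a pair $e \notin T$ is accepted if $\rho(e) > t \cdot \Delta(e)$. When $e = uv$ is accepted, choose a triangle $uvx$ of perimeter $\Delta(e)$ and add arcs so that it becomes a directed cycle.
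\end{definition}

\subsection{Proof of correctness}

It is not obvious that the last step is possible, since two sides of the triangle may already point in conflicting directions. Conflicts of this kind are the reason why dilation below $\frac32$ cannot be guaranteed. We show that a pair facing a conflict already has a short round trip, so it is never accepted.

\begin{lemma}
\label{lem:free}
When a pair $uv$ is accepted, at most one side of its triangle $uvx$ carries an arc. Hence the triangle can be completed to a directed cycle.
\end{lemma}

\begin{proof}
By induction, every existing arc lies on the directed triangle of an earlier accepted pair, and this triangle has perimeter at most $\Delta(u,v)$. If the side $uv$ carries an arc, then $\rho(u,v) \leq \Delta(u,v)$. If both $ux$ and $xv$ carry arcs, then $\rho(u,v) \leq \rho(u,x) + \rho(x,v) \leq 2 \cdot \Delta(u,v)$. In either case $uv$ is not accepted, as $t \geq 2$.
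\end{proof}

The output is therefore an oriented graph, and we can read off the following from Definition~\ref{defn:greedy}.

\begin{observation}
\label{obs:after}
Once a pair $e$ has been processed, $\rho(e) \leq t \cdot \Delta(e)$. Moreover, $\rho(e) \leq 2 \cdot \Delta(e)$ if $e \in T$, and $\rho(e) \leq \Delta(e)$ if $e$ was accepted.
\end{observation}

The first inequality says that the output is an oriented $t$-spanner. The last one loses no factor at all, which is what allows us to bound the size.

\begin{lemma}
\label{lem:size}
At most $\gamma(n,\lfloor t\rfloor+1)$ pairs are accepted.
\end{lemma}

\begin{proof}
Suppose that at most $\lfloor t\rfloor+1$ accepted pairs form a cycle, and let $e$ be the last of them. Then $e \notin T$. When $e$ is processed, each other pair $f$ of the cycle has $\rho(f) \leq \Delta(f) \leq \Delta(e)$. The triangle inequality gives $\rho(e) \leq \lfloor t\rfloor \cdot \Delta(e)$, which contradicts the acceptance of~$e$.
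\end{proof}

\subsection{Weight analysis}

Let $\mst(P)$ be the length of a minimum spanning tree of $(P,d)$. We use the following result of Le and Solomon~\cite{LS}; see also Bodwin~\cite{Bod}. For every integer $k \geq 2$ and every $0<\varepsilon<1$, a connected weighted graph on $N$ vertices has a subgraph that preserves all distances up to a factor of $(2k-1)(1+\varepsilon)$, and whose weight is $O(N^{1/k}/\varepsilon)$ times that of a minimum spanning tree.

\begin{lemma}
\label{lem:weight}
If $t = (2k-1)(1+\varepsilon)$ with $k \geq 2$ and $0 < \varepsilon < 1$, then the arcs have total length $O(n^{1/k}/\varepsilon) \cdot \mst(P)$.
\end{lemma}

\begin{proof}
We build an undirected weighted graph $K$ on fewer than $2n$ vertices, starting from the vertex set $P$. For each $e \in T$, join the endpoints of $e$ through a new vertex by two edges of weight $\Delta(e)$ each. For each accepted $e \notin T$, join its endpoints by one edge of weight $\Delta(e)$. An accepted pair $e$ adds arcs of total length at most $\Delta(e)$, so it suffices to bound the weight of~$K$.

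Consider a cycle of weight $W$ in $K$. It corresponds to a cycle of pairs. The last pair $e$ on it is not in $T$, so $e$ was accepted, and $\Delta(e)$ is the largest edge weight on the cycle. By Observation~\ref{obs:after}, when $e$ is processed, $\rho(f)$ is at most the weight that $f$ contributes to the cycle, for each other pair~$f$. Therefore
\[
t \cdot \Delta(e) < \rho(e) \leq W - \Delta(e).
\]
It follows that for every edge of the cycle, the rest of the cycle is more than $t$ times as heavy as that edge. So the only subgraph of $K$ that preserves all distances up to a factor of $t$ is $K$ itself. The subdivided tree $T$ spans $K$, and hence the cited result bounds the weight of $K$ by $O(n^{1/k}/\varepsilon) \cdot \sum_{e \in T} \Delta(e)$.

Finally, let $p_1, \ldots, p_n$ be a tour of $P$ of length at most $2 \cdot \mst(P)$, with indices taken modulo~$n$. The triangle $p_i p_{i+1} p_{i+2}$ shows that $\Delta(p_i,p_{i+1}) \leq 2 \cdot d(p_i,p_{i+1}) + 2 \cdot d(p_{i+1},p_{i+2})$. Summing over $i$ and using the minimality of $T$ yields $\sum_{e \in T}\Delta(e) \leq 8 \cdot \mst(P)$.
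\end{proof}

\subsection{Running time analysis}

Finding a smallest triangle for every pair takes $O(n^3)$ time, which also covers sorting the pairs and computing $T$. We store the matrix of directed distances, so that an acceptance test takes constant time. A shortest path uses a new arc at most once, so the matrix can be updated in $O(n^2)$ time per arc. Each accepted pair adds at most three arcs. Together with Lemmas~\ref{lem:size} and~\ref{lem:weight} and the bound~\eqref{eq:girth}, this gives:

\begin{theorem}
\label{thm:greedy}
For every $t \geq 2$, every $n$-point metric space has an oriented $t$-spanner with $m \leq 3 \cdot \gamma(n,\lfloor t\rfloor+1)$ arcs, which can be computed in $O(n^2 m)$ time. For an integer $k \geq 2$ and $t \geq 2k-1$, we have $m \leq 6 n^{1+1/k}$. If $t = (2k-1)(1+\varepsilon)$ with $0<\varepsilon<1$, then the total length is $O(n^{1/k}/\varepsilon) \cdot \mst(P)$.
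\end{theorem}

\section{Minimising the Number of Arcs}
\label{sec:sparse}

For $k = \lceil \log_2 n \rceil$, Theorem~\ref{thm:greedy} gives dilation $O(\log n)$ with $O(n)$ arcs. In this section we bring the number of arcs down to $2n-3$. As in constructions of ultra-sparse undirected spanners~\cite{Bez}, we first group the points into clusters and then build a spanner on the clusters. The difficulty is that the arcs inside a cluster may already use up almost the whole budget of two arcs per point, however large the cluster is. So cluster size alone does not pay for the spanner.

To see where a saving can come from, consider three clusters at comparable distances. Joining them two at a time takes four arcs, whereas one directed cycle through all three takes three arcs. If instead the merges happen at very different scales, then nothing is saved, but the diameters form a geometric series and the round trips stay short. We therefore grow each cluster until it has saved a fixed number of arcs, regardless of how many points this takes.

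\subsection{Growing the clusters}

We maintain a partition of $P$ into \emph{clusters}, which are initially singletons. Each cluster is strongly connected, and there are no arcs between clusters. The \emph{value} of a cluster $X$ that contains $m_X$ arcs is $\nu(X) = 2|X| - 1 - m_X$. A singleton has value~$1$.

\begin{definition}
\label{defn:ring}
Let $X_1, \ldots, X_j$ be $j \geq 2$ clusters, where we exclude the case of exactly two singletons. To \emph{ring} them, add one arc from $X_h$ to $X_{h+1}$ for each $h<j$, add one arc from $X_j$ to $X_1$, and replace the clusters by their union. If $j=2$, the two arcs must use different points of a non-singleton cluster.
\end{definition}

Ringing keeps the graph oriented, and the union is strongly connected. Counting arcs gives the first part of the next observation, and the second part follows by induction.

\begin{observation}
\label{obs:value}
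Ringing $X_1, \ldots, X_j$ produces a cluster of value $\sum_h \nu(X_h) - 1$. Every non-singleton cluster has value at least~$2$.
\end{observation}

Fix an integer $c \geq 1$, to be chosen later, and set
\[
C = 2c+2, \qquad D = 2(C+1)^2, \qquad b = 4D, \qquad R_i = b^i.
\]
Scale the metric so that $\Delta(e) > R_0 = 1$ for every pair $e$. A cluster is \emph{rich} if its value is at least~$C$, and \emph{poor} otherwise. Two clusters are \emph{$i$-adjacent} if some pair $e$ with one endpoint in each has $\Delta(e) \leq R_i$. A family of clusters is \emph{$i$-connected} if it is connected under this relation.

\begin{definition}
\label{defn:round}
Round $i$, for $i = 1, 2, \ldots$, consists of two steps.
\begin{enumerate}
\item While some $i$-connected family of poor clusters has total value greater than $C$, grow such a family one adjacent cluster at a time, stopping as soon as its total value exceeds $C$. Ring it to obtain a new rich cluster $A$. Choose two distinct \emph{anchors} $a_A, a'_A \in A$, and set $r_A = R_{i-1}$.
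\item Split the remaining poor clusters into maximal $i$-connected families. Treat each family once, with adjacency evaluated at the end of Step~1.
\begin{enumerate}
\item If some member is $i$-adjacent to a rich cluster $A$, ring the family together with $A$, using an arc that leaves $a_A$ and an arc that enters $a'_A$. The union keeps the name $A$, its anchors and~$r_A$.
\item Otherwise, ring the family if it has at least two members.
\end{enumerate}
\end{enumerate}
We stop after the first round $i$ with $R_i \geq \max_e \Delta(e)$.
\end{definition}

Values are positive integers, so a family has at most $C+1$ members in Step~1 and at most $C$ members in Step~2. By Observation~\ref{obs:value}, Steps~1 and~2(a) produce rich clusters, and Step~2(b) produces a poor cluster. Two rich clusters are never merged.

We check that the excluded case of Definition~\ref{defn:ring} does not arise. A family in Step~1 has total value greater than $C \geq 4$, so it is neither one poor cluster nor two singletons. In Step~2(a), the cluster $A$ is not a singleton. Suppose that a family in Step~2(b) consists of $\{u\}$ and $\{v\}$. The third point $x$ of a smallest triangle through $u$ and $v$ has $\Delta(u,x) \leq \Delta(u,v) \leq R_i$. If the cluster of $x$ is poor at the end of Step~1, then the family is not maximal. If it is rich, then Step~2(a) applies. Both are contradictions.

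Next, we show that round trips inside the clusters stay proportional to the current scale.

\begin{lemma}
\label{lem:invariant}
The following hold after round $i$, for every $i \geq 0$.
\begin{enumerate}
\item[(i)] No poor cluster is $i$-adjacent to another cluster.
\item[(ii)] If $u$ and $v$ are in the same poor cluster, then $\rho(u,v) \leq R_{i+1}$.
\item[(iii)] If $v$ is in a rich cluster $A$, then $\rho(v,a_A) \leq R_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$, that is, before the first round, the claims hold by our choice of scale. Let $i \geq 1$ and write $R = R_i$. A cluster that is poor after round $i$ is the union of a maximal family with no $i$-adjacent rich cluster. This proves~(i).

Consider a family $X_1, \ldots, X_j$ of poor clusters that is ringed in round $i$. Its members were all poor clusters after round $i-1$. By~(ii), directed distances inside a member are at most $R$, and its diameter under $d$ is at most $R/2$. Adjacent members are within distance $R/2$ of each other. So the union of the family has diameter at most $(j-\frac12)R$, and every new arc between two members has length at most $jR$.

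In Steps~1 and~2(b), any point of the union can reach any other by passing through at most $j$ members and $j-1$ new arcs. Such a path has length at most $jR + (j-1)jR = j^2R$. Hence any two points of the union satisfy
\begin{equation}
\label{eq:ring}
\rho(u,v) \leq 2j^2 R \leq DR \leq R_{i+1}.
\end{equation}
This proves~(ii), and it proves~(iii) for the points that become part of a rich cluster in Step~1.

It remains to consider a point $v$ of a family that joins $A$ in Step~2(a). Every point $w$ that is in $A$ at the end of Step~1 has $\rho(w,a_A) \leq DR$. This follows from~\eqref{eq:ring} if $A$ is new, and from~(iii) for round $i-1$ otherwise. The anchor $a'_A$ is one such point, and by adjacency some such point is within distance $R/2$ of the family. So every point $p$ of the family has
\[
d(p,a_A) \leq jR + \tfrac12 DR \leq DR \qquad\text{and}\qquad d(p,a'_A) \leq \tfrac32 DR.
\]
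Now walk from $a_A$ around the ring to $a'_A$, visiting $v$ on the way, and return to $a_A$ inside $A$. This walk uses the two arcs at the anchors, $j-1$ arcs between members, $j+1$ paths inside members, and one path inside $A$. Since $j \leq C$, its length is at most
\[
DR + \tfrac32 DR + (j-1)jR + (j+1)R + DR \;\leq\; 4DR \;=\; R_{i+1},
\]
as required.
\end{proof}

By~(i), a round changes nothing unless some pair has $R_{i-1} < \Delta(e) \leq R_i$. We can skip all other rounds, so the construction takes polynomial time.

\subsection{Connecting the clusters}

In the last round, any two clusters are adjacent. By Lemma~\ref{lem:invariant}(i), we end either with a single poor cluster, in which case we are done, or with a set $\mathcal A$ of rich clusters that covers $P$. In the second case we define a metric on $\mathcal A$ by
\[
d'(A,B) = d(a_A,a_B) + r_A + r_B \qquad \text{for } A \neq B.
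\]
We compute an undirected spanner $S$ of $(\mathcal A,d')$. For each of its edges $AB$, we add the two arcs $a_A \to a_B$ and $a'_B \to a'_A$. They join different pairs of points, so the graph remains oriented.

\begin{lemma}
\label{lem:connect}
Suppose that $S$, if it is needed, has dilation at most $\alpha \geq 1$ and at most $c\,|\mathcal A|$ edges. Then the final graph has at most $2n-3$ arcs and oriented dilation at most $6 \alpha b^4$.
\end{lemma}

\begin{proof}
A single poor cluster has $2n-1-\nu(P) \leq 2n-3$ arcs, by Observation~\ref{obs:value}. Otherwise the number of arcs is at most
\[
\sum_{A \in \mathcal A} \bigl(2|A|-1-C\bigr) + 2c\,|\mathcal A| \;=\; 2n - 3|\mathcal A| \;\leq\; 2n-3.
\]

Applying Lemma~\ref{lem:invariant}(iii) to the round in which $A$ was created gives $\rho(a_A,a'_A) \leq b^2 r_A$. For an edge $AB$ of $S$, the closed walk through $a_A, a_B, a'_B, a'_A$ therefore shows that
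\[
\rho(a_A,a_B) \leq 2 \cdot d(a_A,a_B) + \tfrac32 b^2 (r_A+r_B) \leq 2b^2 \cdot d'(A,B).
\]
By the triangle inequality, $\rho(a_A,a_B) \leq 2\alpha b^2 \cdot d'(A,B)$ for all $A,B \in \mathcal A$.

Consider any pair $uv$, and let $i \geq 1$ satisfy $R_{i-1} < \Delta(u,v) \leq R_i$. If $u$ or $v$ is in a poor cluster after round $i$, then both are in that cluster by~(i), and $\rho(u,v) \leq R_{i+1}$ by~(ii). Otherwise, after round~$i$ they are in rich clusters $A$ and $B$, possibly equal, with $r_A, r_B \leq R_{i-1}$. By~(iii),
\[
d'(A,B) \leq \tfrac12 R_{i+1} + \tfrac12 R_i + \tfrac12 R_{i+1} + 2R_{i-1} \leq 2R_{i+1}.
\]
Hence $\rho(u,v) \leq \rho(u,a_A) + \rho(a_A,a_B) + \rho(a_B,v) \leq (2 + 4\alpha b^2) R_{i+1}$. In both cases the claim follows from $R_{i+1} < b^2 \cdot \Delta(u,v)$.
\end{proof}

For doubling spaces we need one more fact. The \emph{doubling constant} of a metric space is the least $\lambda$ such that every ball can be covered by $\lambda$ balls of half the radius. The next bound must not depend on $c$, because we will use it to choose~$c$.

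\begin{lemma}
\label{lem:doubling}
If $(P,d)$ has doubling constant $\lambda$, then $(\mathcal A,d')$ has doubling constant at most $3\lambda^7$.
\end{lemma}

\begin{proof}
First, we show that $\Delta(a_A,a_B) > \min(r_A,r_B)$ for $A \neq B$. Suppose that $A$ was created in round~$i$, and $B$ in the same or a later round. After round $i-1$, the two anchors were in different poor clusters. So $\Delta(a_A,a_B) > R_{i-1} = r_A$ by Lemma~\ref{lem:invariant}(i).

Take a ball of radius $x$ in $(\mathcal A,d')$, and let $Q$ be a maximal subset of it with pairwise distances greater than $x/2$. The balls of radius $x/2$ around $Q$ cover it, so it suffices to bound $|Q|$. The anchors $a_A$ with $A \in Q$ lie in a ball of radius $2x$ in $(P,d)$. Cover that ball by $\lambda^7$ small balls of radius $x/64$.

A small ball contains at most one of these anchors with $r_A \leq x/8$, since two would give $d'(A,B) \leq x/32 + x/4 < x/2$. It contains at most two with $r_A > x/8$, since three would form a triangle of perimeter at most $3x/32 < x/8$, contradicting the first paragraph. Hence $|Q| \leq 3\lambda^7$.
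\end{proof}

We can now choose $c$ and $S$. Let $N = |\mathcal A|$, and note that no edges are needed if $N=1$. In a general metric space, the greedy spanner~\cite{ADDJS} with dilation $2\lceil \log_2 N\rceil - 1$ has at most $3N$ edges by~\eqref{eq:girth}, so we take $c=3$. An $N$-point space with doubling constant $\lambda'$ has a $2$-spanner with $(\lambda')^{O(1)} N$ edges, computable in polynomial time~\cite{CGMZ,HM}. By Lemma~\ref{lem:doubling}, we may therefore also take $\alpha = 2$ and $c = \lambda^{O(1)}$. Since $b = O(c^2)$, Lemma~\ref{lem:connect} gives:

\begin{theorem}
\label{thm:sparse}
Every $n$-point metric space has an oriented $O(\log n)$-spanner with at most $2n-3$ arcs. If its doubling constant is $\lambda$, then it has an oriented $\lambda^{O(1)}$-spanner with at most $2n-3$ arcs. In particular, the dilation is $O(1)$ in Euclidean space of fixed dimension. Both spanners can be computed in polynomial time, the second given $\lambda$.
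\end{theorem}

\section{No bounded dilation with $2n-4$ arcs}
\label{sec:threshold}

We show that not a single arc can be saved in Theorem~\ref{thm:sparse}, whatever dilation we allow.

\begin{theorem}
\label{thm:threshold}
For every $n \geq 3$ and $t \geq 1$, there are $n$ points on a line for which every oriented $t$-spanner has at least $2n-3$ arcs.
\end{theorem}

\begin{proof}
Let $M = t+2$, let $p_i = M^i$ for $1 \leq i \leq n$, and let $P_i = \{p_1, \ldots, p_i\}$. Fix $i \geq 3$. Any two points $u,v \in P_i$ have $\Delta(u,v) \leq 2M^i$, so they lie on a closed walk of length at most $2tM^i$. A closed walk that meets both $P_i$ and its complement has length at least $2(M-1)M^i > 2tM^i$. Hence $P_i$ induces a strongly connected subgraph.

It follows that there are three arcs within $P_3$, and that each $p_i$ with $i > 3$ has an arc to $P_{i-1}$ and an arc from $P_{i-1}$. These are $3 + 2(n-3) = 2n-3$ distinct arcs.
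\end{proof}

Together, Theorems~\ref{thm:sparse} and~\ref{thm:threshold} show that $\mu(n,t) = 2n-3$ whenever $t$ exceeds a suitable constant multiple of $\log n$.

\section{The Girth Bound is Tight}
\label{sec:girth}

We show that the size bound of Theorem~\ref{thm:greedy} is optimal up to a constant factor. The natural candidate for a hard instance is the shortest path metric of a graph of large girth. However, a spanner of this metric need not be a subgraph, and one long arc could help many edges. We rule this out by adding paths modulo~$2$ and comparing dimensions. Dimension arguments of this kind were used by Rabinovich and Raz~\cite{RR} to bound the distortion of embeddings into graphs, and by Gudmundsson and Wong~\cite{GW} to compare greedy and optimal edge augmentations.

\begin{lemma}
\label{lem:rank}
For $n \geq 4$ and $t \geq \frac32$, we have $\mu(n,t) \geq \gamma(\lfloor n/2\rfloor, \lfloor t\rfloor+1)$.
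\end{lemma}

\begin{proof}
Let $g = \lfloor t\rfloor+1$. Let $G=(V,E)$ be a graph on $\lfloor n/2\rfloor$ vertices with no cycle of length at most $g$ and with as many edges as possible. By maximality, $G$ is connected. Choose $0<\eta<1$ so that $t(1+\eta/2) < g$. Let $P$ consist of two copies of each vertex, with a third copy of one vertex if $n$ is odd. Copies of the same vertex are at distance $\eta$, and copies of different vertices are at their distance in $G$. This defines a metric.

Let $H$ be an oriented $t$-spanner of $P$. For each arc $a$, fix a shortest path in $G$ between the vertices corresponding to its endpoints, and let $\chi_a \in \mathbb F_2^E$ be the indicator vector of this path. The path has at most as many edges as the length of~$a$.

Consider an edge $e = uv$ of $G$, and let $p$ and $q$ be copies of $u$ and $v$. A second copy of $u$ shows that $\Delta(p,q) \leq 2+\eta$. So $H$ has a directed path between $p$ and $q$, in one of the two directions, of length at most $t(1+\eta/2) < g$. Replacing its arcs $a_1, \ldots, a_\ell$ by their paths gives a walk in $G$ between $u$ and $v$ with at most $g-1$ edges. Together with $e$, this is a closed walk with at most $g$ edges.

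The edges that this closed walk uses an odd number of times form a subgraph with all degrees even. If the subgraph were non-empty, it would contain a cycle of length at most $g$. So it is empty, which means that $\chi_{a_1} + \cdots + \chi_{a_\ell}$ is the unit vector of $e$. As $e$ was arbitrary, the vectors $\chi_a$ span $\mathbb F_2^E$. Hence $H$ has at least $|E|$ arcs.
\end{proof}

We can now give our answer to Problem~\ref{problem:1}.

\begin{theorem}
\label{thm:main}
For all $n \geq 4$ and $t \geq \frac32$,
\[
\tfrac1{10} \cdot \gamma(n,\lfloor t\rfloor+1) \;\leq\; \mu(n,t) \;\leq\; 3 \cdot \gamma(n,\lfloor t\rfloor+1).
\]
\end{theorem}

\begin{proof}
Let $N = \lfloor n/2 \rfloor$. A random set of $N$ vertices of an $n$-vertex graph contains any given edge with probability $\frac{N(N-1)}{n(n-1)} \geq \frac1{10}$. So $\gamma(N,g) \geq \gamma(n,g)/10$ for every $g$, and the lower bound follows from Lemma~\ref{lem:rank}. For $t \geq 2$ the upper bound is Theorem~\ref{thm:greedy}. For $\frac32 \leq t < 2$ we have $\gamma(n,2) = \binom n2$, and every metric space has a tournament of oriented dilation at most $\frac32$~\cite{FS}.
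\end{proof}

Thus $\mu(n,2k-1) = \Theta(n^{1+1/k})$ for $k \in \{2,3,5\}$. For every other $k \geq 2$, this statement is equivalent to the girth conjecture for that $k$. Finally, we restate our results in terms of a budget of arcs.

\begin{theorem}
Let $n \geq 4$ and $m \leq \binom n2$. The best oriented dilation that can be guaranteed on every $n$-point metric space with at most $m$ arcs is unbounded if $m < 2n-3$, and is $\Theta\bigl(\log n / \log(2m/n)\bigr)$ otherwise.
\end{theorem}

\begin{proof}
The first case is Theorem~\ref{thm:threshold}. For the second, let $x = m/n \geq \frac54$ and $L = \log n/\log(2x) \geq 1$. If $x < 72$, then $L = \Theta(\log n)$ and Theorem~\ref{thm:sparse} gives dilation $O(L)$. If $x \geq 72$, apply Theorem~\ref{thm:greedy} with $k = \lceil 2L \rceil$. The dilation is $O(L)$, and the number of arcs is at most $6n\sqrt{2x} \leq m$.

Conversely, suppose that dilation $t$ can be guaranteed. We may assume that $t \geq 2$, at the cost of doubling $t$. Theorem~\ref{thm:main} and~\eqref{eq:girth} give $m = \Omega(n^{1+1/t})$, and so $t = \Omega(L)$.
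\end{proof}

\section{Concluding Remarks}

For dilation $t \geq \frac32$, the worst-case size of oriented spanners is governed by the same girth bound as that of undirected spanners. The two settings differ at the sparse end, where the spanning tree with $n-1$ edges is replaced by an oriented graph with $2n-3$ arcs.

We made no attempt to optimise the constants in Theorem~\ref{thm:sparse}, and they are large. It remains open to find the best dilation achievable with $2n-3$ arcs in the Euclidean plane, and to decide whether a constant dilation is compatible with both $2n-3$ arcs and bounded degree.

\end{document}
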